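\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\PP{\mathbb{P}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Clm}{Claim}
\newtheorem{Rem}[Thm]{Remark}

\title{On linear representations of path packings\\ in group-labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The end sets of packings of Mader's $\mathcal{S}$-paths form a linear delta-matroid. Wahlstr\"om, who proved this, asked whether linearity extends to non-zero paths in group-labelled graphs and non-returning paths in permutation-labelled graphs. We determine exactly when it does. For a group $\Gamma$ acting on a label set $\Omega$, all the resulting set systems are linear in characteristic $p$ if and only if the action is realized by M\"obius transformations on a subset of a projective line in characteristic $p$. In particular, linearity fails over every field for non-zero paths with $\Gamma=\ZZ_4\times\ZZ_2$, and for non-returning paths with five labels. We also show that non-zero paths give rise to doubly exponentially many set systems on $k$ terminals.
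\end{abstract}

\noindent
Keywords: group-labelled graph, non-zero path, non-returning path, linear delta-matroid, Pfaffian, linear symbolic matrix\\

\noindent
MSC-classifications: 05B35, 05C22, 05C70

\section{Introduction}

{\em Mader's problem}~\cite{Mader} concerns a graph with a set $T$ of terminals and a partition $\mathcal{S}$ of $T$. The task is to find as many vertex-disjoint paths as possible, each joining terminals in different blocks of $\mathcal{S}$. It contains both nonbipartite matching and Menger's problem, and is solvable by linear matroid parity~\cite{Lovasz}, \cite[Chapter 73]{Schrijver}. Its min-max theorem was extended to {\em non-zero paths} in group-labelled graphs by Chudnovsky et al.~\cite{CGGGLS}, and to {\em non-returning paths} in permutation-labelled graphs by Pap~\cite{Pap}; see \cite{CCG,TanigawaYamaguchi,Yamaguchi} for algorithms.

Our subject is the family of terminal sets that such packings can cover. The following formulation includes all three models. Let a group $\Gamma$ act on a nonempty set $\Omega$. A {\em $(\Gamma,\Omega)$-network} $N$ consists of a finite loopless graph $(V,E)$, a set $T\subseteq V$ of terminals, a label $\omega(t)\in\Omega$ for each terminal $t$, and an orientation and a label $\gamma(e)\in\Gamma$ for each edge $e$. An edge can be traversed in either direction, and has label $\gamma(e)^{-1}$ when traversed backward. A {\em $T$-path} is a path between two distinct terminals with no terminal in its interior. Suppose that a $T$-path $P$ from $s$ to $t$ reads the labels $g_1,\ldots,g_\ell$ in this order, and put $\gamma(P):=g_\ell\cdots g_1$. We call $P$ {\em non-returning} if
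\begin{equation}\label{eqn:nonreturning}
\gamma(P)\,\omega(s)\neq\omega(t).
\end{equation}
This condition is independent of the direction of $P$. A {\em packing} is a set of vertex-disjoint non-returning $T$-paths. Define
\begin{equation*}
\mathcal{D}(N):=\{X\subseteq T\mid X\mbox{ is the set of ends of a packing}\}.
\end{equation*}
A set system $\mathcal{D}\subseteq 2^T$ containing $\emptyset$ is {\em linear} over a field $\KK$ if there is an alternating matrix $M\in\KK^{T\times T}$ with
\begin{equation}\label{eqn:linear}
\mathcal{D}=\{X\subseteq T\mid \det M[X]\neq 0\},
\end{equation}
where $M[X]$ is the principal submatrix on $X$ and $\det M[\emptyset]:=1$. These are the linear delta-matroids in which the empty set is feasible~\cite{Bouchet}.

Wahlstr\"om~\cite{Wahlstrom} proved that $\mathcal{D}(N)$ is linear in Mader's model, answering a question of Pap. He used the representation to replace any such network by an equivalent one on $O(|T|^3)$ vertices. He then asked, in the concluding section of \cite{Wahlstrom}, whether the linear representation extends to the labelled models.

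We answer this question for every action of a group on a set. The systems $\mathcal{D}(N)$ are all linear precisely when $\Omega$ can be placed on a projective line so that $\Gamma$ acts by M\"obius transformations (Theorem~\ref{thm:main}). For non-zero paths, this means that $\Gamma$ is a subgroup of $PGL_2$ over some field. Thus the answer is affirmative for cyclic, dihedral, and torsion-free abelian groups, whereas a $\ZZ_4\times\ZZ_2$-labelled network on $27$ vertices is a counterexample over all fields (Corollary~\ref{cor:nonzero}). For Pap's model the answer is affirmative exactly up to four labels (Corollary~\ref{cor:Pap}). We finally show that, for unrestricted groups, no description of polynomial bit length can take the place of the matrix $M$: there are $2^{2^{\Omega(k)}}$ different systems on $k$ terminals (Theorem~\ref{thm:count}).

The closest earlier result is due to Yamaguchi~\cite{Yamaguchi}, who found the projective condition. He showed that, for transitive actions, it characterizes when Schrijver's reduction of Mader's problem to linear matroid parity extends to labelled graphs. His necessity proof concerns {\em coherent} representations, in which the matrix has a prescribed block form following the incidences of the graph. The matrix in (\ref{eqn:linear}) is indexed by the terminals alone and is otherwise arbitrary, so the projective line has to be recovered from the set system.

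Section~\ref{sec:pre} fixes the models and collects the facts that we use on alternating matrices and small cancellation groups. The theorems are stated and proved in Section~\ref{sec:results}.

\section{Preliminaries}\label{sec:pre}

\subsection{Labelled graphs and projective actions}

Vertices in $V\setminus T$ are called {\em inner}, and members of $\mathcal{D}(N)$ are called {\em feasible}. The three models in the introduction arise as follows.
\begin{itemize}
\item {\em Mader's model}: $\Gamma$ is trivial, $\Omega=\mathcal{S}$, and $\omega(t)$ is the block containing $t$.
\item {\em Non-zero paths}: $\Gamma$ acts on $\Omega=\Gamma$ by left multiplication, and $\omega\equiv 1$. Then (\ref{eqn:nonreturning}) reads $\gamma(P)\neq 1$.
\item {\em Pap's model}: $\Gamma$ is the symmetric group $\Sym(\Omega)$, and $\omega$ is constant.
\end{itemize}
For a transitive action, requiring $\omega\equiv\omega_0$ does not restrict the systems $\mathcal{D}(N)$. Indeed, choose $h_t\in\Gamma$ with $h_t\omega_0=\omega(t)$ for $t\in T$, and let $h_v:=1$ for inner $v$. Relabel each edge $e=(u,v)$ by $h_v^{-1}\gamma(e)h_u$ and each terminal by $\omega_0$. This preserves (\ref{eqn:nonreturning}). We therefore allow arbitrary terminal labels throughout.

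The action of $\Gamma$ on $\Omega$ is said to be {\em projective over $\KK$} if there are an injection $\iota:\Omega\to\PP^1(\KK)$ and a homomorphism $\rho:\Gamma\to PGL_2(\KK)$ such that
\begin{equation}\label{eqn:projective}
\rho(g)\,\iota(\alpha)=\iota(g\alpha)\quad(g\in\Gamma,\ \alpha\in\Omega).
\end{equation}
An element of $PGL_2(\KK)$ that fixes three points of $\PP^1(\KK)$ is the identity. Hence, when $|\Omega|\geq3$, any map $\rho$ satisfying (\ref{eqn:projective}) is automatically a homomorphism. When $|\Omega|\leq3$, every action is projective over every field, since all permutations of $\{0,1,\infty\}$ extend uniquely to M\"obius transformations.

\subsection{Alternating matrices}

A matrix is {\em alternating} if it is skew-symmetric with zero diagonal. Its Pfaffian $\Pf M$ is a signed sum, over the partitions of the index set into pairs, of the products of the corresponding entries. It satisfies $(\Pf M)^2=\det M$ and $\Pf(S^\top MS)=\det S\cdot\Pf M$ for square $S$. If $\Phi$ is an alternating bilinear form, then $\Pf(\Phi(\xi_i,\xi_j))_{i,j}$ is multilinear in the vectors $\xi_1,\ldots,\xi_n$, because each index occurs once in each term. We also need the following standard fact.

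\begin{Lem}\label{lem:rows}
Let $M$ be an alternating matrix. If the rows indexed by $Y$ are linearly independent, then $M[X]$ is nonsingular for some $X\supseteq Y$.
\end{Lem}
\begin{proof}
Extend $Y$ to a set $X$ indexing a basis of the row space. By skew-symmetry, the columns indexed by $X$ span all columns. Deleting the other columns from the rows in $X$ therefore keeps the rank equal to $|X|$.
\end{proof}

\subsection{Small cancellation groups}

Let $\mathcal{R}$ be a set of cyclically reduced words in a free group, and let $\mathcal{R}^*$ consist of all cyclic shifts of these words and of their inverses. A {\em piece} is a common prefix of two distinct words of $\mathcal{R}^*$. The set $\mathcal{R}$ satisfies $C'(1/6)$ if, whenever a piece is a prefix of $r\in\mathcal{R}^*$, its length is less than $|r|/6$.

\begin{Thm}[{Greendlinger; see \cite[Chapter V, Section 4]{LyndonSchupp}}]\label{thm:Greendlinger}
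Suppose that $\mathcal{R}$ satisfies $C'(1/6)$. Every nonempty reduced word in the normal closure of $\mathcal{R}$ has a subword that is a prefix of some $r\in\mathcal{R}^*$ and has length greater than $|r|/2$.
\end{Thm}

\section{Results}\label{sec:results}

\subsection{Characterization of linearity}

Our main result is the following.

\begin{Thm}\label{thm:main}
Let $\Gamma$ act on $\Omega$, and let $p$ be a prime or zero. The following are equivalent:
\begin{itemize}
\item[(1)] For every $(\Gamma,\Omega)$-network $N$, the system $\mathcal{D}(N)$ is linear over some field of characteristic $p$.
\item[(2)] The action is projective over some field of characteristic $p$.
\end{itemize}
\end{Thm}

Neither $\Gamma$ nor $\Omega$ is assumed to be finite, and the field in (1) may depend on $N$. The two implications are derived from sharper statements, which are proved in the next two subsections. The first gives the representation.

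\begin{Thm}\label{thm:sufficiency}
Suppose that the action is projective over $\KK$. Then $\mathcal{D}(N)$ is linear over $\KK$ for every $(\Gamma,\Omega)$-network $N$ with $|\KK|>2^{|T|}|V|$.
\end{Thm}

The second concerns one family of networks. Let $F\subseteq\Omega$ and $S\subseteq\Gamma$ be finite sets with $|F|\geq3$ and $1\in S$. The network $N(F,S)$ has inner vertices $u$, $v$, and $m_g$ $(g\in S)$, and the following edges and terminals:
\begin{itemize}
\item For $g\in S$, an edge $(u,m_g)$ with label $g$ and an edge $(m_g,v)$.
\item For $\alpha\in F$, a terminal $a_\alpha$ joined to $u$ and a terminal $b_\alpha$ joined to $v$, both with label $\alpha$.
\item For $g\in S$, two terminals $s_g,t_g$ joined to $m_g$, with $\omega(s_g)\neq\omega(t_g)$.
\end{itemize}
All edges other than $(u,m_g)$ have label $1$. There are $2|F|+2|S|$ terminals and $|S|+2$ inner vertices.

\begin{Thm}\label{thm:necessity}
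Suppose that $\mathcal{D}(N(F,S))$ is linear over $\KK$. Then there is an injection $\iota:F\to\PP^1(\KK)$ with the following property: for every $g\in S$ with $|F\cap g^{-1}F|\geq2$, there is $\sigma_g\in PGL_2(\KK)$ such that
\begin{equation}\label{eqn:partial}
\sigma_g\,\iota(\alpha)=\iota(g\alpha)\quad(\alpha\in F\cap g^{-1}F).
\end{equation}
In particular, if $F=\Omega$ and $S$ generates $\Gamma$, then the action is projective over $\KK$.
\end{Thm}

\paragraph{Proof of Theorem~\ref{thm:main}.}
(2) $\Rightarrow$ (1). Projectivity is preserved by field extension. Pass to an infinite field and apply Theorem~\ref{thm:sufficiency}.

(1) $\Rightarrow$ (2). We may assume $|\Omega|\geq3$. Let $\mathcal{I}$ be the set of all pairs $i=(F,S)$ as above, directed by inclusion. For each $i$, Theorem~\ref{thm:necessity} provides a field $\KK_i$ of characteristic $p$, an injection $\iota_i$, and transformations $\sigma_{g,i}$. Choose an ultrafilter on $\mathcal{I}$ containing all the sets $\{i\mid i\geq i_0\}$ for $i_0\in\mathcal{I}$, and let $\KK$ be the ultraproduct of the $\KK_i$. It is a field of characteristic $p$, and $\PP^1(\KK)$ and $PGL_2(\KK)$ are the ultraproducts of the $\PP^1(\KK_i)$ and of the $PGL_2(\KK_i)$.

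For fixed $\alpha$ and $g$, both $\iota_i(\alpha)$ and $\sigma_{g,i}$ are defined and satisfy (\ref{eqn:partial}) for all sufficiently large $i$. Let $\iota(\alpha)$ and $\rho(g)$ be their classes. Then $\iota$ is injective and (\ref{eqn:projective}) holds. Since $|\Omega|\geq3$, the map $\rho$ is a homomorphism. \qed

\medskip
We now specialize to the two labelled models.

\begin{Cor}\label{cor:nonzero}
For non-zero paths, the following hold.
\begin{itemize}
\item[(1)] All systems arising from $\Gamma$ are linear in characteristic $p$ if and only if $\Gamma$ embeds into $PGL_2(\KK)$ for a field $\KK$ of characteristic $p$.
\item[(2)] For $\Gamma=\ZZ_4\times\ZZ_2$, there is a network with $22$ terminals and $5$ inner vertices whose system is linear over no field.
\end{itemize}
\end{Cor}
\begin{proof}
(1). Left multiplication is a faithful action, so $\rho$ in (\ref{eqn:projective}) is injective. Conversely, let $\Gamma\subseteq PGL_2(\KK)$, and let $z$ be an indeterminate. No nonidentity element of $\Gamma$ fixes $z\in\PP^1(\KK(z))$. Hence $\iota(g):=gz$ shows that the action is projective over $\KK(z)$.

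(2). Take $N(\Gamma,S)$, where $S$ consists of the identity and two generators. By Theorem~\ref{thm:necessity}, it is enough to show that $\Gamma$ does not embed into $PGL_2(\KK)$ for an algebraically closed field $\KK$. By the Jordan form, a nonidentity element is conjugate to $z\mapsto z+1$ or to $z\mapsto\lambda z$. The former has prime or infinite order. Thus an element $g$ of order $4$ may be assumed to be $z\mapsto\lambda z$ with $\lambda$ of multiplicative order $4$. An element commuting with $g$ preserves its fixed set $\{0,\infty\}$, and so is $z\mapsto cz$ or $z\mapsto c/z$. The latter conjugates $g$ to $g^{-1}\neq g$. The centralizer of $g$ is therefore isomorphic to $\KK^\times$, whose finite subgroups are cyclic.
\end{proof}

Finite cyclic and dihedral groups, including $\ZZ_2\times\ZZ_2$, embed into $PGL_2(\CC)$. These cover all groups of order at most $7$, so the order of the group in (2) is the smallest possible. A torsion-free abelian group embeds into the additive group of a field of characteristic zero, and hence into $PGL_2$ as a group of translations.

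\begin{Cor}\label{cor:Pap}
In Pap's model with a finite label set $\Omega$, all systems are linear in characteristic $p$ if and only if $|\Omega|\leq3$, or $|\Omega|=4$ and $p=3$. For $|\Omega|\geq5$, there is a network whose system is linear over no field.
\end{Cor}
\begin{proof}
The case $|\Omega|\leq3$ was noted in Section~\ref{sec:pre}. Let $|\Omega|=4$. Projectivity requires the cross-ratio $\lambda\notin\{0,1,\infty\}$ of the four points to be invariant under all permutations. Then $\lambda=1/\lambda=1-\lambda$, which gives $\lambda=-1$ and $p=3$. Conversely, $PGL_2(\mathbb{F}_3)$ induces all permutations of the four points of $\PP^1(\mathbb{F}_3)$.

If $|\Omega|\geq5$, a transposition fixes three points and cannot be induced by a M\"obius transformation. By Theorem~\ref{thm:necessity}, the system of $N(\Omega,\Sym(\Omega))$ is not linear.
\end{proof}

\subsection{A symbolic Pfaffian}

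We prove Theorem~\ref{thm:sufficiency} by exhibiting an explicit linear symbolic matrix. As in the reductions of Schrijver~\cite[Chapter 73]{Schrijver} and Yamaguchi~\cite{Yamaguchi}, we attach a plane to each inner vertex and a line to each terminal. Related expansions for graphs with $SL_2$-connections appear in Kenyon~\cite{Kenyon}. For trivial $\Gamma$, the statement is the linearity theorem of \cite{Wahlstrom}.

\paragraph{Proof of Theorem~\ref{thm:sufficiency}.}
Write $[\xi,\eta]$ for the determinant of $\xi,\eta\in\KK^2$. For each terminal $t$, choose $w_t\in\KK^2$ representing $\iota(\omega(t))$. For each edge $e$, choose $R_e\in GL_2(\KK)$ representing $\rho(\gamma(e))$, and an indeterminate $x_e$. Let $W_v:=\KK^2$ for inner $v$ and $W_t:=\KK w_t$ for $t\in T$. On $\bigoplus_{v\in V}W_v$, consider the alternating form
\begin{equation}\label{eqn:Phi}
\Phi(\xi,\eta):=\sum_{v\in V\setminus T}[\xi_v,\eta_v]+\sum_{e=(u,v)\in E}x_e\bigl([R_e\xi_u,\eta_v]-[R_e\eta_u,\xi_v]\bigr).
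\end{equation}
Let $A=A_0+\sum_eA_ex_e$ be its matrix in the basis consisting of the $w_t$ and the standard bases of the planes. The index set is $T\cup I$, where $I$ has two indices for each inner vertex. The orientation of the edges is immaterial, since
\begin{equation*}
[R_e\xi_u,\eta_v]-[R_e\eta_u,\xi_v]=\det R_e\cdot\bigl([R_e^{-1}\xi_v,\eta_u]-[R_e^{-1}\eta_v,\xi_u]\bigr).
\end{equation*}
That is, reversing $e$ and inverting $R_e$ only multiplies $x_e$ by a nonzero constant.

For a $T$-path $P$, let $A_P$ be the principal submatrix of $A$ on the indices belonging to the vertices of $P$, with $x_e:=0$ for all edges $e$ not in $P$.

\begin{Clm}
$\Pf A_P=c_P\prod_{e\in P}x_e$ for some $c_P\in\KK$, and $c_P\neq0$ if and only if $P$ is non-returning.
\end{Clm}
\begin{proof}[Proof of Claim]
Let $P$ have vertices $s=v_0,v_1,\ldots,v_\ell=t$ and edges $e_1,\ldots,e_\ell$, which we may assume to be oriented forward. Define $z_0:=w_s$ and $z_i:=R_{e_i}z_{i-1}$. For $0<i<\ell$, change the basis of $W_{v_i}$ to one of the form $z_i,z_i'$. This multiplies the Pfaffian by a nonzero constant. The entry between $z_{i-1}\in W_{v_{i-1}}$ and $\eta\in W_{v_i}$ is then $x_{e_i}[z_i,\eta]$, which vanishes for $\eta=z_i$.

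Consider a nonzero term of the Pfaffian. If $\ell>1$, then $z_0$ can only be paired with $z_1'$. After that, the only available partner of $z_1$ is at $v_2$, and so on. Thus $z_{i-1}$ is paired with $z_i'$ for $0<i<\ell$, and $z_{\ell-1}$ with $w_t$. The Pfaffian in the new basis is therefore
\begin{equation*}
\pm[z_\ell,w_t]\prod_{i=1}^{\ell-1}[z_i,z_i']\prod_{i=1}^{\ell}x_{e_i}.
\end{equation*}
By (\ref{eqn:projective}), $z_\ell$ represents $\iota(\gamma(P)\omega(s))$. Since $\iota$ is injective, $[z_\ell,w_t]\neq0$ is equivalent to (\ref{eqn:nonreturning}).
\end{proof}

We next show that, for $X\subseteq T$,
\begin{equation}\label{eqn:Pf}
\Pf A[X\cup I]\neq0\quad\Longleftrightarrow\quad X\in\mathcal{D}(N).
\end{equation}
Suppose that $X$ is the end set of a packing. Set $x_e:=0$ for the edges outside the packing. Then $A[X\cup I]$ becomes block diagonal, with a block $A_P$ for each path $P$ and a nonsingular $2\times2$ block for each unused inner vertex. It is nonsingular by the claim.

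Conversely, suppose that a monomial $\prod_ex_e^{\mu_e}$ has a nonzero coefficient in $\Pf A[X\cup I]$. In any pairing, the two indices of an inner vertex are either paired with each other or both paired with indices of other vertices. Hence, in the multigraph with $\mu_e$ copies of each edge $e$, every inner vertex has degree $0$ or $2$, every vertex of $X$ has degree $1$, and every vertex of $T\setminus X$ has degree $0$. Its nontrivial components are cycles on inner vertices (possibly doubled edges) and $T$-paths, and the end set of these paths is $X$. Setting $x_e:=0$ whenever $\mu_e=0$ preserves the coefficient of our monomial, so the matrix remains nonsingular. It is now block diagonal, and $A_P$ is a block for each path component $P$. By the claim, all these paths are non-returning. This proves (\ref{eqn:Pf}).

The matrix $A[I]$ is nonsingular, as is seen by setting all $x_e$ to zero. Its Schur complement
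\begin{equation}\label{eqn:Schur}
M:=A[T]-A[T,I]\,A[I]^{-1}A[I,T]
\end{equation}
is skew-symmetric and satisfies $\det A[X\cup I]=\det A[I]\cdot\det M[X]$. Taking $|X|=1$ shows that its diagonal is zero. Thus $M$ represents $\mathcal{D}(N)$ over the rational function field in the $x_e$. Finally, the product of the Pfaffians $\Pf A[X\cup I]$ over $X\in\mathcal{D}(N)$ is a nonzero polynomial of degree at most $2^{|T|}|V|<|\KK|$. It has a nonzero value at some point of $\KK^E$, and evaluating (\ref{eqn:Schur}) there gives a representation over $\KK$. \qed

\begin{Rem}
The proof is constructive. Given the $R_e$ and $w_t$, choose the values of the $x_e$ independently and uniformly from a subset of $\KK$ of size at least $2^{|T|}|V|/\epsilon$. By the Schwartz--Zippel lemma, (\ref{eqn:Schur}) is then a representation with probability at least $1-\epsilon$. It is computed with $O(|E|+|V|^3)$ field operations.
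\end{Rem}

\subsection{Recovering the projective line}

The proof of Theorem~\ref{thm:necessity} is in the spirit of Dowling's result~\cite{Dowling} that a representation of his geometry of rank at least three embeds the group into the multiplicative group of the field. Here the bottlenecks $u$ and $v$ produce two projective lines, and each route between them produces a projective map.

\paragraph{Proof of Theorem~\ref{thm:necessity}.}
For $g\in S$, let $Z_g:=\{s_h,t_h\mid h\in S\setminus\{g\}\}$. We use only the following properties of $\mathcal{D}(N(F,S))$:
\begin{itemize}
\item[(a)] A feasible set contains at most two of the $a_\alpha$ and at most two of the $b_\alpha$.
\item[(b)] For distinct $\alpha,\beta\in F$, both $\{a_\alpha,a_\beta\}$ and $\{b_\alpha,b_\beta\}$ are feasible.
\item[(c)] For $\alpha,\beta\in F$ and $g\in S$, the set $\{a_\alpha,b_\beta\}\cup Z_g$ is feasible if and only if $g\alpha\neq\beta$.
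\end{itemize}
Property (a) holds because every path ending at some $a_\alpha$ contains $u$, and every path ending at some $b_\alpha$ contains $v$. Property (b) is witnessed by the paths of length two through $u$ and through $v$. For (c), note that $s_h$ and $t_h$ have the single neighbor $m_h$. A packing covering both must contain the path $s_hm_ht_h$, which is non-returning. Once these paths are taken for all $h\neq g$, the only way to join $a_\alpha$ to $b_\beta$ is through $u,m_g,v$, and this path has label $g$.

Let $M$ represent the system over $\KK$. It induces an alternating form $\Phi$ on $\KK^T/\ker M$. Write $\bar t$ for the image in this quotient of the unit vector of $t\in T$. The vectors $\bar t$ have the same linear dependencies as the rows of $M$. Let $U$ be the span of the $\bar a_\alpha$, and $W$ the span of the $\bar b_\alpha$. By (a) and Lemma~\ref{lem:rows}, both have dimension at most two. By (b), we have $\Phi(\bar a_\alpha,\bar a_\beta)\neq0$ and $\Phi(\bar b_\alpha,\bar b_\beta)\neq0$ for $\alpha\neq\beta$. Hence $\dim U=\dim W=2$, and the maps
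\begin{equation*}
\alpha\mapsto\KK\bar a_\alpha\in\PP(U),\qquad\alpha\mapsto\KK\bar b_\alpha\in\PP(W)
\end{equation*}
are injective.

Fix $g\in S$ and an ordering $z_1,\ldots,z_r$ of $Z_g$. For $\xi\in U$ and $\eta\in W$, let $B_g(\xi,\eta)$ be the Pfaffian of the Gram matrix of $\xi,\eta,\bar z_1,\ldots,\bar z_r$ with respect to $\Phi$. Then $B_g$ is a bilinear form on $U\times W$, and (c) says that
\begin{equation}\label{eqn:Bg}
B_g(\bar a_\alpha,\bar b_\beta)=0\quad\Longleftrightarrow\quad\beta=g\alpha.
\end{equation}
Suppose that $F\cap g^{-1}F$ contains distinct elements $\alpha,\alpha'$. In the bases $\bar a_\alpha,\bar a_{\alpha'}$ of $U$ and $\bar b_{g\alpha},\bar b_{g\alpha'}$ of $W$, the matrix of $B_g$ has zero diagonal entries and nonzero off-diagonal entries, by (\ref{eqn:Bg}). Thus $B_g$ is nondegenerate. Sending a line in $U$ to its $B_g$-orthogonal line in $W$ therefore defines a projective isomorphism $\varphi_g:\PP(U)\to\PP(W)$. By (\ref{eqn:Bg}) again,
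\begin{equation*}
\varphi_g(\KK\bar a_\alpha)=\KK\bar b_{g\alpha}\quad(\alpha\in F\cap g^{-1}F).
\end{equation*}
This applies in particular to $g=1$. Identify $\PP(U)$ with $\PP^1(\KK)$, and put $\iota(\alpha):=\KK\bar a_\alpha$ and $\sigma_g:=\varphi_1^{-1}\varphi_g$. Then (\ref{eqn:partial}) holds.

If $F=\Omega$ and $S$ generates $\Gamma$, then every element of $\Gamma$ acts on $\iota(\Omega)$ as a product of the $\sigma_g^{\pm1}$. This gives a map $\rho$ satisfying (\ref{eqn:projective}), which is a homomorphism because $|\Omega|\geq3$. \qed

\subsection{The number of set systems}

Over a given field, there are only $2^{O(k^3)}$ linear systems on $k$ elements. This follows by applying to the principal minors the bound of R\'onyai, Babai, and Ganapathy~\cite{RBG}: $m$ polynomials of degree at most $d$ in $n$ variables have at most $\binom{md+n}{n}$ zero patterns. In contrast, non-zero paths produce far more.

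\begin{Thm}\label{thm:count}
There is a countable group $\Gamma$ such that, for every $s\geq1$, non-zero paths in $\Gamma$-labelled networks give at least $2^{2^s}$ distinct systems on a fixed set of $k=28s+2$ terminals.
\end{Thm}

Consequently, any encoding from which $\mathcal{D}(N)$ can be recovered needs at least $2^{(k-2)/28}$ bits for some such $N$. The proof defines a group by declaring chosen paths to be trivial, as is done for cycles of biased graphs by DeVos, Funk, and Pivotto~\cite{DFP}.

\paragraph{Proof of Theorem~\ref{thm:count}.}
Let $\ell:=7s$, and take free generators $g_{i,j}$ for $1\leq i\leq\ell$ and $j\in\{0,1\}$. Extend each $y\in\{0,1\}^s$ periodically to a sequence $y_1,\ldots,y_\ell$, and put
\begin{equation*}
r_y:=g_{\ell,y_\ell}\cdots g_{2,y_2}\,g_{1,y_1}.
\end{equation*}
For $Y\subseteq\{0,1\}^s$, let $\Gamma_Y$ be the group with these generators and the relators $\mathcal{R}_Y:=\{r_y\mid y\in Y\}$.

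\begin{Clm}
$r_y=1$ in $\Gamma_Y$ if and only if $y\in Y$.
\end{Clm}
\begin{proof}[Proof of Claim]
The words $r_y$ are positive, so they share no nonempty subword with any cyclic shift of any $r_{y'}^{-1}$. Each letter determines its position $i$. In particular, distinct cyclic shifts of one word begin with distinct letters. If $y\neq y'$, their periodic extensions differ in every cyclic interval of $s$ positions. Hence a common subword of a cyclic shift of $r_y$ and a cyclic shift of $r_{y'}$ has length less than $s$, and the same is true for their inverses.

It follows that all pieces have length less than $s<\ell/6$, so $\mathcal{R}_Y$ satisfies $C'(1/6)$. It also follows that, for $y\notin Y$, the word $r_y$ shares no subword of length greater than $\ell/2$ with a member of $\mathcal{R}_Y^*$. By Theorem~\ref{thm:Greendlinger}, $r_y\neq1$ in this case.
\end{proof}

The group $\Gamma_Y$ is nontrivial, since sending every generator to $1\in\ZZ_\ell$ defines a surjection onto $\ZZ_\ell$. Construct a $\Gamma_Y$-labelled network $N_Y$ as follows. The inner vertices are $v_0,\ldots,v_\ell$ and $m_{i,j}$. For each $(i,j)$, there are an edge $(v_{i-1},m_{i,j})$ with label $g_{i,j}$, an edge $(m_{i,j},v_i)$, and two terminals with distinct labels joined to $m_{i,j}$. There are two further terminals $a$ and $b$, both with label $1$, joined to $v_0$ and $v_\ell$, respectively. All unspecified edge labels are $1$. The number of terminals is $4\ell+2=k$.

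For $y\in\{0,1\}^s$, let $X_y$ consist of $a$, $b$, and the terminals joined to $m_{i,1-y_i}$ for $1\leq i\leq\ell$. In a packing with end set $X_y$, the two terminals at each $m_{i,1-y_i}$ must be joined to each other. The only path from $a$ to $b$ avoiding these vertices has label $r_y$. By the claim,
\begin{equation*}
X_y\in\mathcal{D}(N_Y)\quad\Longleftrightarrow\quad y\notin Y.
\end{equation*}
Thus the $2^{2^s}$ systems $\mathcal{D}(N_Y)$ are distinct. Finally, let $\Gamma$ be the direct sum of the groups $\Gamma_Y$ over all $s$ and $Y$. Regarding the labels of $N_Y$ as elements of $\Gamma$ does not change $\mathcal{D}(N_Y)$. \qed

\begin{Rem}
The networks $N_Y$ have only $O(k)$ vertices; the information is carried by the labels. Our results therefore do not decide whether every group-labelled network is equivalent to one with $k^{O(1)}$ vertices. They show that a proof for all groups cannot rest on a linear representation of $\mathcal{D}(N)$, as the proof in \cite{Wahlstrom} does. We have also not treated the separate question in \cite{Wahlstrom} on the linearity of the auxiliary structures defined in \cite{CCG,CGGGLS}.
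\end{Rem}

\begin{thebibliography}{99}

\bibitem{Bouchet}
A. Bouchet, Representability of $\Delta$-matroids, in: {\em Combinatorics (Eger, 1987)}, Colloq. Math. Soc. J\'anos Bolyai 52, North-Holland, 1988, 167--182.

\bibitem{CCG}
M. Chudnovsky, W. H. Cunningham, and J. Geelen, An algorithm for packing non-zero $A$-paths in group-labelled graphs, {\em Combinatorica} 28 (2008), 145--161.

\bibitem{CGGGLS}
M. Chudnovsky, J. Geelen, B. Gerards, L. Goddyn, M. Lohman, and P. Seymour, Packing non-zero $A$-paths in group-labelled graphs, {\em Combinatorica} 26 (2006), 521--532.

\bibitem{DFP}
M. DeVos, D. Funk, and I. Pivotto, When does a biased graph come from a group labelling?, {\em Adv. in Appl. Math.} 61 (2014), 1--18.

\bibitem{Dowling}
T. A. Dowling, A class of geometric lattices based on finite groups, {\em J. Combin. Theory Ser. B} 14 (1973), 61--86.

\bibitem{Kenyon}
R. Kenyon, Spanning forests and the vector bundle Laplacian, {\em Ann. Probab.} 39 (2011), 1983--2017.

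\bibitem{Lovasz}
L. Lov\'asz, Matroid matching and some applications, {\em J. Combin. Theory Ser. B} 28 (1980), 208--236.

\bibitem{LyndonSchupp}
R. C. Lyndon and P. E. Schupp, {\em Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mader}
W. Mader, \"Uber die Maximalzahl kreuzungsfreier $H$-Wege, {\em Arch. Math.} 31 (1978), 387--402.

\bibitem{Pap}
G. Pap, Packing non-returning $A$-paths, {\em Combinatorica} 27 (2007), 247--251.

\bibitem{RBG}
L. R\'onyai, L. Babai, and M. K. Ganapathy, On the number of zero-patterns of a sequence of polynomials, {\em J. Amer. Math. Soc.} 14 (2001), 717--735.

\bibitem{Schrijver}
A. Schrijver, {\em Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{TanigawaYamaguchi}
S. Tanigawa and Y. Yamaguchi, Packing non-zero $A$-paths via matroid matching, {\em Discrete Appl. Math.} 214 (2016), 169--178.

\bibitem{Wahlstrom}
M. Wahlstr\"om, Representative set statements for delta-matroids and the Mader delta-matroid, arXiv:2306.03605; extended abstract in {\em Proceedings of SODA 2024}.

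\bibitem{Yamaguchi}
Y. Yamaguchi, Packing $A$-paths in group-labelled graphs via linear matroid parity, {\em SIAM J. Discrete Math.} 30 (2016), 474--492.

\end{thebibliography}

\end{document}
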